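\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\title[Higher-order Laguerre Riesz transforms]{A short proof of the weighted estimates for higher-order Laguerre Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cL_\nu$, $\nu\in(-1,\infty)^n$, be the Laguerre operator of Hermite type on $(0,\infty)^n$, and let $\delta_\nu^k\cL_\nu^{-|k|/2}$, $k\in\N^n$, be its Riesz transforms. We give a short proof of T.~A.~Bui's weighted $L^p$ estimates for these operators, with the same parameters, exponents and weights. We show that the Laguerre and Hermite Riesz transforms differ by an operator whose bilinear form is dominated by the integral of a product of two maximal functions. The only singular integral theory required is the classical one on $\R^n$.
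\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Rp=(0,\infty)^n$, $\N=\{0,1,\ldots\}$ and $\nu\in(-1,\infty)^n$. The Laguerre operator and its partial derivatives are
\[
L_\nu=-\Delta+|x|^2+\sum_{j=1}^n\frac{\nu_j^2-1/4}{x_j^2},
\qquad
\delta_{\nu_j}=\frac{\partial}{\partial x_j}+x_j-\frac{\nu_j+1/2}{x_j}.
\]
The Laguerre functions $\prod_j L_{m_j}^{\nu_j}(x_j^2)\,x_j^{\nu_j+1/2}e^{-x_j^2/2}$, $m\in\N^n$, form an orthogonal basis of $L^2(\Rp)$. They are eigenfunctions of $L_\nu$ with the positive eigenvalues $\sum_j(4m_j+2\nu_j+2)$, and $\cL_\nu$ denotes the self-adjoint operator with this spectral decomposition.

For $k\in\N^n$ put $|k|=k_1+\dots+k_n$ and $\delta_\nu^k=\delta_{\nu_1}^{k_1}\cdots\delta_{\nu_n}^{k_n}$. The Riesz transform of $f\in L^2(\Rp)$ is $\delta_\nu^k\cL_\nu^{-|k|/2}f$, where $\delta_\nu^k$ acts in the sense of distributions on $\Rp$. This is the continuous extension of the usual definition on finite Laguerre sums.

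Riesz transforms for orthogonal expansions go back to Muckenhoupt and Stein \cite{MS}. In the present setting, the first-order transforms were studied by Nowak and Stempak \cite{NS} and by Bui \cite{B1}; see also \cite{B2}. For transforms of any order, Betancor, Fari\~na, Rodr\'iguez-Mesa and Sanabria-Garc\'ia \cite{BFRS} treated $n=1$ with power weights. Bui and Duong \cite{BD} obtained Calder\'on--Zygmund estimates for $\nu\in[-1/2,\infty)^n$. Nowak and Szarek \cite{NSz} obtained such estimates for all $\nu$ in the related setting of convolution type, where the underlying measure is $\prod_jx_j^{2\nu_j+1}dx$.

To state the general result, set
\[
\gamma_{\nu_j}=\max\{0,-\nu_j-1/2\},\qquad \gamma_\nu=\max_j\gamma_{\nu_j}\in[0,1/2),
\]
and let $\sigma(k)\in\{0,1\}^n$ be the reduction of $k$ modulo $2$. Only the coordinates with $k_j$ even contribute to $\gamma_{\nu+\sigma(k)}$. The weight classes are recalled in Section~\ref{sec:prelim}.

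\begin{thm}[Bui {\cite[Theorem 1.1]{Bui}}]\label{thm:main}
Let $\nu\in(-1,\infty)^n$ and $k\in\N^n$. Suppose that
\[
\frac1{1-\gamma_\nu}<p<\frac1{\gamma_{\nu+\sigma(k)}}
\quad\text{and}\quad
w\in A_{p(1-\gamma_\nu)}\cap RH_{(\frac1{p\gamma_{\nu+\sigma(k)}})'},
\]
where $1/0=\infty$. Then $\delta_\nu^k\cL_\nu^{-|k|/2}$ is bounded on $L^p_w(\Rp)$.
\end{thm}

Our purpose is to give a simpler proof of this theorem. Let $\cH=-\Delta+|x|^2$ be the Hermite operator on $\R^n$, and let $D^k=\prod_j(\partial_{x_j}+x_j)^{k_j}$. Write $\cM_sf=(\cM|f|^s)^{1/s}$, where $\cM$ is the Hardy--Littlewood maximal operator on $\R^n$. Functions on $\Rp$, other than weights, are extended by zero. We deduce Theorem~\ref{thm:main} from the following comparison.

\begin{thm}\label{thm:comparison}
Let $\nu\in(-1,\infty)^n$, $k\in\N^n\setminus\{0\}$, $s_1>\frac1{1-\gamma_\nu}$ and $s_2>\frac1{1-\gamma_{\nu+\sigma(k)}}$. For $f\in L^2(\Rp)$ and $g\in C_c^\infty(\Rp)$,
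\[
\big|\big\langle\delta_\nu^k\cL_\nu^{-|k|/2}f-D^k\cH^{-|k|/2}f,\,g\big\rangle\big|
\lesssim\int_{\Rp}\cM_{s_1}f\;\cM_{s_2}g\,dx.
\]
\end{thm}

Let us compare the methods. The proof in \cite{Bui} estimates space and time derivatives of the heat kernel through several inductions that shift $\nu$, starting from bounds in \cite{B1,B2,BD}. It then passes through three special cases of the theorem. Unweighted bounds are proved first, and the weights come from repeated use of a criterion for operators beyond Calder\'on--Zygmund theory.

The proof below treats all $\nu$, $k$, $p$ and $w$ together, and has two steps. First, the Laguerre heat kernel is the Mehler kernel times a Bessel factor. Leibniz' rule shows that the difference of their derivatives gains a factor $\sqrt t/(\sqrt t+\min_jx_j)$, and the improvement for odd $k_j$ holds because an odd function vanishes at the origin. Second, this gain makes the integral over $t$ converge without any cancellation, once the base point is moved a distance comparable to $\sqrt t$ into the orthant. We need no time derivatives, no change of $\nu$ and no prior $L^2$ bound for the Laguerre transforms.

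The idea of comparing with the Hermite operator is due to Betancor, Fari\~na, Rodr\'iguez-Mesa, Sanabria and Torrea \cite{BFRST}. It was applied to higher-order transforms on the half-line in \cite{BFRS}, which is the work closest to ours in method. There the kernel is split into local and global parts, and Hardy operators are used. It is remarked in \cite{Bui} that this approach may not extend to $n\ge2$ or to Muckenhoupt weights. Propositions~\ref{prop:nD} and~\ref{prop:positive} provide such an extension. The proof of the latter is a continuous version of the standard estimate of a sparse form by maximal functions; see \cite{BFP} for such forms. The bounds for the Hermite transforms are due to Stempak and Torrea \cite{ST}, and we include their short proof.

Section~\ref{sec:prelim} collects the facts about weights. Section~\ref{sec:kernel} contains the two steps just described, and Section~\ref{sec:proof} proves both theorems.

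We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and of the space and time variables. For $t>0$ and $x\in\Rp$ we put
\[
G_t(x)=t^{-n/2}e^{-c|x|^2/t},\qquad
\omega_t(x)=\prod_{j=1}^n\Big(1+\frac{\sqrt t}{x_j}\Big),\qquad
\rho(x)=\min_jx_j.
\]
The formula for $G_t$ is used on all of $\R^n$, and the constant $c>0$ may decrease from one occurrence to the next. For instance, halving $c$ gives
\begin{equation}\label{eq:shift}
G_t(x-y)\lesssim G_t(x'-y)\qquad\text{if }|x-x'|\lesssim\sqrt t.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

Let $1<q<\infty$. A weight $w$ on $\Rp$ belongs to $A_q$, respectively to $RH_q$, if
\[
\fint_Qw\,\Big(\fint_Qw^{-1/(q-1)}\Big)^{q-1}\lesssim1,
\qquad\text{respectively}\qquad
\Big(\fint_Qw^q\Big)^{1/q}\lesssim\fint_Qw,
\]
uniformly over cubes $Q\subset\Rp$ with sides parallel to the axes. Using the balls of the metric space $\Rp$ gives the same classes in Theorem~\ref{thm:main}. The condition $RH_1$ is void.

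We extend weights to $\R^n$ evenly in each variable. The map $x\mapsto(|x_1|,\ldots,|x_n|)$ sends any cube, at most $2^n$-to-one, into a cube of the same size in the closed orthant. Hence the extension of an $A_q$ weight lies in $A_q(\R^n)$. We use the following classical results; see \cite[Chapter 7]{Du}.

\begin{lem}\label{lem:classical}
Let $1<q<\infty$ and $w\in A_q(\R^n)$.
\begin{enumerate}[\rm(i)]
\item We have $w\in A_{\tilde q}$ for every $\tilde q>q$ and for some $\tilde q\in(1,q)$.
\item The operator $\cM$ is bounded on $L^q_w(\R^n)$.
\item Let $T$ be bounded on $L^2(\R^n)$. Suppose that it is given off the diagonal by a kernel $K$ with
\[
|K(x,y)|+|x-y|\,|\nabla_{x,y}K(x,y)|\lesssim|x-y|^{-n}.
\]
Then $\|Tf\|_{L^q_w}\lesssim\|f\|_{L^q_w}$ for $f\in L^2\cap L^q_w$.
\end{enumerate}
\end{lem}

The next lemma is also standard (compare \cite{AM}). It is the only place where the reverse H\"older condition is used.

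\begin{lem}\label{lem:weights}
Let $a,b\in[0,1)$, $\frac1{1-b}<p<\frac1a$ and $w\in A_{p(1-b)}\cap RH_{(\frac1{pa})'}$. Put $W=w^{1-p'}$. Then there are $s_1>\frac1{1-b}$ and $s_2>\frac1{1-a}$ such that
\[
\int_{\Rp}\cM_{s_1}f\;\cM_{s_2}g\,dx\lesssim\|f\|_{L^p_w}\|g\|_{L^{p'}_W}.
\]
\end{lem}

\begin{proof}
Let $\theta=(\frac1{pa})'=\frac1{1-pa}$ and $q=p'(1-a)$. Then $q-1=\frac1{\theta(p-1)}>0$ and $W^{-1/(q-1)}=w^\theta$. Since $w\in RH_\theta\cap A_p$,
\[
\fint_QW\,\Big(\fint_Qw^\theta\Big)^{q-1}
\lesssim\fint_Qw^{1-p'}\Big(\fint_Qw\Big)^{1/(p-1)}\lesssim1.
\]
Thus $W\in A_{p'(1-a)}$. By Lemma~\ref{lem:classical}(i), we can choose $s_1\in(\frac1{1-b},p)$ and $s_2\in(\frac1{1-a},p')$ with $w\in A_{p/s_1}$ and $W\in A_{p'/s_2}$. By Lemma~\ref{lem:classical}(ii), $\cM_{s_1}$ is bounded on $L^p_w$ and $\cM_{s_2}$ is bounded on $L^{p'}_W$. H\"older's inequality finishes the proof.
\end{proof}

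\section{Kernel estimates and a positive integral operator}\label{sec:kernel}

\subsection{Comparison of the heat kernels}

Let $p_t^\nu(x,y)$ and $h_t(x,y)$ be the kernels of $e^{-t\cL_\nu}$ and $e^{-t\cH}$. Both are products of one-dimensional kernels. The operators $\delta_\nu$ and $D$ always act in $x$.

\medskip
\noindent\textbf{The case $n=1$.}
The formulas of Mehler and Hille--Hardy (see \cite[Chapter 1]{Th}) state that, for every $\nu>-1$,
\begin{align*}
h_t(x,y)&=\frac{1}{\sqrt{2\pi\sinh2t}}\exp\Big(-\frac{\coth2t}{2}(x^2+y^2)+\frac{xy}{\sinh2t}\Big),\\
p_t^\nu(x,y)&=\frac{\sqrt{xy}}{\sinh2t}\exp\Big(-\frac{\coth2t}{2}(x^2+y^2)\Big)I_\nu\Big(\frac{xy}{\sinh2t}\Big),
\end{align*}
where $I_\nu$ is the modified Bessel function. Set
\[
r=e^{-2t},\qquad\tau=\sqrt{1-r^2},\qquad u=\frac{y-rx}\tau,\qquad v=\frac{x-ry}\tau.
\]
Then $\sinh2t=\tau^2/(2r)$, and Mehler's formula becomes
\begin{equation}\label{eq:mehler}
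h_t(x,y)=\pi^{-1/2}e^{-t}\tau^{-1}e^{-(u^2+v^2)/2}.
\end{equation}
We have $\min\{1,\sqrt t\}\lesssim\tau\le2\sqrt t$ and $\tau(v-u)=(1+r)(x-y)$. In particular, $u^2+v^2\ge|x-y|^2/(8t)$. Hence, for fixed $\varepsilon>0$ and $\ell\in\N$,
\begin{equation}\label{eq:convert}
e^{-\varepsilon t}\tau^{-\ell-1}e^{-\varepsilon(u^2+v^2)}\lesssim t^{-\ell/2}G_t(x-y).
\end{equation}

\begin{lem}\label{lem:hermite}
Let $E$ be a composition of $\ell\ge0$ operators, each equal to $D$, $\partial_x$ or $\partial_y$. For $t>0$ and $x,y\in\R$,
\[
|Eh_t(x,y)|\lesssim e^{-t}\tau^{-\ell-1}e^{-(u^2+v^2)/4}\lesssim t^{-\ell/2}G_t(x-y).
\]
\end{lem}

\begin{proof}
In the variables $(u,v)$ we have
\[
\tau\partial_x=\partial_v-r\partial_u,\qquad\tau\partial_y=\partial_u-r\partial_v,\qquad\tau x=v+ru.
\]
So by \eqref{eq:mehler}, $\tau^\ell Eh_t$ is $h_t$ times a fixed polynomial in $u$, $v$ and $r\in(0,1)$. This gives the first bound, and \eqref{eq:convert} gives the second.
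\end{proof}

Write $\lambda=\nu+1/2$ and $\gamma=\gamma_\nu=\max\{0,-\lambda\}$. Dividing the two kernels, we find
\begin{equation}\label{eq:factor}
p_t^\nu(x,y)=h_t(x,y)\,z^\lambda F(z),\qquad z=\frac{xy}{\sinh2t},
\end{equation}
where $F(z)=\sqrt{2\pi}\,e^{-z}z^{-\nu}I_\nu(z)$. We need two facts about $I_\nu$; see \cite[\S3.7 and \S7.23]{W}. The function $\zeta^{-\nu}I_\nu(\zeta)$ is even and entire, and
\begin{equation}\label{eq:asymp}
\sqrt{2\pi\zeta}\,e^{-\zeta}I_\nu(\zeta)=1+O(|\zeta|^{-1})\qquad\text{for }|\arg\zeta|\le\pi/6,\ |\zeta|\ge1/2.
\end{equation}

\begin{lem}\label{lem:bessel}
For $z>0$ and each fixed $i\ge1$,
\[
|z^\lambda F(z)-1|\lesssim\frac{(1+1/z)^\gamma}{1+z},
\qquad
|z^\lambda F^{(i)}(z)|\lesssim\frac{(1+1/z)^\gamma}{(1+z)^i}.
\]
\end{lem}

\begin{proof}
For $z\le1$, use that $F$ is entire and $z^\lambda\le z^{-\gamma}$. For $z>1$, the first bound is \eqref{eq:asymp}. That formula also gives $|F(\zeta)|\lesssim z^{-\lambda}$ on the disc $|\zeta-z|\le z/2$, so Cauchy's estimate yields $|F^{(i)}(z)|\lesssim z^{-\lambda-i}$.
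\end{proof}

\begin{prop}\label{prop:1D}
Let $\nu>-1$ and $k\in\N$. For $t,x,y>0$,
\[
t^{k/2}\big|\delta_\nu^kp_t^\nu(x,y)-D^kh_t(x,y)\big|
\lesssim\frac{\sqrt t}{\sqrt t+x}\,G_t(x-y)\,\omega_t(x)^{\gamma_{\nu+\sigma(k)}}\omega_t(y)^{\gamma_\nu}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the estimate with $\omega_t(x)^\gamma$ on the right, for every $k$.}
Put $X=x/\tau$ and $Y=ry/\tau$, so that $v=X-Y$, $z=2XY$ and $\partial_xz=2Y/\tau$. Note that $\delta_\nu=x^\lambda Dx^{-\lambda}$ and $D(\phi_1\phi_2)=(D\phi_1)\phi_2+\phi_1\partial_x\phi_2$. Leibniz' rule applied to \eqref{eq:factor} therefore gives
\[
\delta_\nu^kp_t^\nu-D^kh_t=\big(z^\lambda F(z)-1\big)D^kh_t
+\sum_{i=1}^k\binom ki\Big(\frac{2Y}\tau\Big)^iz^\lambda F^{(i)}(z)\,D^{k-i}h_t.
\]
By Lemmas~\ref{lem:hermite} and~\ref{lem:bessel},
\begin{equation}\label{eq:raw}
|\delta_\nu^kp_t^\nu-D^kh_t|\lesssim
\Big(1+\frac1z\Big)^\gamma e^{-t}\tau^{-k-1}e^{-(u^2+v^2)/4}\sum_{i=1}^{k+1}\Big(\frac{1+Y}{1+z}\Big)^i.
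\end{equation}
Since $X+Y\le|v|+2\sqrt{XY}\le|v|+1+XY$, we have
\[
(1+X)(1+Y)\le2+|v|+z\le(2+|v|)(1+z).
\]
Thus the sum in \eqref{eq:raw} is at most a constant times
\[
\frac{(2+|v|)^{k+1}}{1+X}\lesssim e^{v^2/8}\frac{\tau}{\tau+x}\lesssim e^{v^2/8}\frac{\sqrt t}{\sqrt t+x}.
\]
Also, $\sinh2t\le2te^{2t}$ gives $1+1/z\le2e^{2t}\omega_t(x)\omega_t(y)$. Insert these two bounds in \eqref{eq:raw}. As $\gamma<1/2$, we may apply \eqref{eq:convert} with $\varepsilon=\min\{1-2\gamma,1/8\}$, and Step 1 follows.

\smallskip
\emph{Step 2: removal of $\omega_t(x)^\gamma$ for odd $k$.}
Step 1 proves the proposition if $k$ is even, if $\gamma=0$, or if $x\ge\sqrt t$. So let $k$ be odd, $\lambda=-\gamma<0$ and $x<\sqrt t$. By the formula for $p_t^\nu$, the function $\psi(\xi)=e^{\xi^2/2}\xi^\gamma p_t^\nu(\xi,y)$ extends to a smooth even function on $\R$. Hence $\psi^{(k)}(0)=0$. Moreover,
\[
\psi^{(\ell)}(\xi)=e^{\xi^2/2}\xi^\gamma\,\delta_\nu^\ell p_t^\nu(\xi,y)\qquad(\xi>0,\ \ell\in\N).
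\]
Writing $\psi^{(k)}(x)=\int_0^x\psi^{(k+1)}$, we obtain
\[
|\delta_\nu^kp_t^\nu(x,y)|\le\int_0^x\Big(\frac\xi x\Big)^\gamma|\delta_\nu^{k+1}p_t^\nu(\xi,y)|\,d\xi.
\]
For $0<\xi<x$, Step 1 at order $k+1$, Lemma~\ref{lem:hermite} and \eqref{eq:shift} give
\[
|\delta_\nu^{k+1}p_t^\nu(\xi,y)|\lesssim t^{-(k+1)/2}G_t(x-y)\Big(\frac{\sqrt t}\xi\Big)^\gamma\omega_t(y)^\gamma.
\]
Consequently,
\[
t^{k/2}|\delta_\nu^kp_t^\nu(x,y)|\lesssim\Big(\frac x{\sqrt t}\Big)^{1-\gamma}G_t(x-y)\,\omega_t(y)^\gamma\le G_t(x-y)\,\omega_t(y)^\gamma.
\]
By Lemma~\ref{lem:hermite}, $t^{k/2}|D^kh_t(x,y)|$ obeys the last bound as well. Since $\sqrt t/(\sqrt t+x)\ge1/2$, the proof is complete.
\end{proof}

\noindent\textbf{The case $n\ge2$.}
The estimate passes to products.

\begin{prop}\label{prop:nD}
Let $\nu\in(-1,\infty)^n$ and $k\in\N^n$. For $t>0$ and $x,y\in\Rp$,
\[
t^{|k|/2}\big|\delta_\nu^kp_t^\nu(x,y)-D^kh_t(x,y)\big|
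\lesssim\frac{\sqrt t}{\sqrt t+\rho(x)}\,G_t(x-y)\,\omega_t(x)^{\gamma_{\nu+\sigma(k)}}\omega_t(y)^{\gamma_\nu}.
\]
\end{prop}

\begin{proof}
Let $P_j=t^{k_j/2}\delta_{\nu_j}^{k_j}p_t^{\nu_j}(x_j,y_j)$ and $H_j=t^{k_j/2}D^{k_j}h_t(x_j,y_j)$, and let
\[
B_j=G_t(x_j-y_j)\,\omega_t(x_j)^{\gamma_{\nu+\sigma(k)}}\omega_t(y_j)^{\gamma_\nu},
\]
with the one-dimensional $G_t$ and $\omega_t$. Since $\omega_t\ge1$, Lemma~\ref{lem:hermite} and Proposition~\ref{prop:1D} give
\[
|P_j|+|H_j|\lesssim B_j,\qquad|P_j-H_j|\lesssim\frac{\sqrt t}{\sqrt t+\rho(x)}B_j.
\]
Now use $\prod_jP_j-\prod_jH_j=\sum_j(P_j-H_j)\prod_{i<j}P_i\prod_{i>j}H_i$.
\end{proof}

\subsection{A positive integral operator}

For $a,b\in[0,1)$ and $x,y\in\Rp$, define
\[
S_{a,b}(x,y)=\int_0^\infty\frac{\sqrt t}{\sqrt t+\rho(x)}\,G_t(x-y)\,\omega_t(x)^a\omega_t(y)^b\,\frac{dt}t.
\]

\begin{prop}\label{prop:positive}
If $s_1>\frac1{1-b}$ and $s_2>\frac1{1-a}$, then for measurable $f,g\ge0$,
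\[
\int_{\Rp}\int_{\Rp}S_{a,b}(x,y)f(y)g(x)\,dy\,dx\lesssim\int_{\Rp}\cM_{s_1}f(\xi)\,\cM_{s_2}g(\xi)\,d\xi.
\]
\end{prop}

\begin{proof}
Since $bs_1'<1$, the function $(1+1/\eta)^{bs_1'}$ is integrable on $(0,1)$ and bounded on $(1,\infty)$. Scaling and integrating in each coordinate separately, we get $\int_{\Rp}G_t(\xi-y)\omega_t(y)^{bs_1'}dy\lesssim1$, uniformly in $t$ and $\xi$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\int_{\Rp}G_t(\xi-y)\,\omega_t(y)^bf(y)\,dy\lesssim\big(G_t*f^{s_1}(\xi)\big)^{1/s_1}\lesssim\cM_{s_1}f(\xi).
\end{equation}
The same bound holds with $(a,s_2,g)$ in place of $(b,s_1,f)$.

Next, let $\xi$ range over the cube $x+(\sqrt t,2\sqrt t)^n$, which has volume $t^{n/2}$. On this cube,
\[
\sqrt t<\rho(\xi)\le2\big(\sqrt t+\rho(x)\big),\qquad t^{-n/2}\lesssim G_t(\xi-x),\qquad G_t(x-y)\lesssim G_t(\xi-y),
\]
the last by \eqref{eq:shift}. Averaging over the cube gives
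\[
\frac{\sqrt t}{\sqrt t+\rho(x)}\,G_t(x-y)\lesssim
\int_{\{\xi\in\Rp:\ \rho(\xi)>\sqrt t\}}\frac{\sqrt t}{\rho(\xi)}\,G_t(\xi-x)\,G_t(\xi-y)\,d\xi.
\]
Insert this in the definition of $S_{a,b}$, and integrate first in $x$ and $y$ using \eqref{eq:holder}. By Tonelli's theorem, the left side of the proposition is at most a constant times
\[
\int_{\Rp}\cM_{s_1}f(\xi)\,\cM_{s_2}g(\xi)\bigg(\int_0^{\rho(\xi)^2}\frac{\sqrt t}{\rho(\xi)}\,\frac{dt}t\bigg)d\xi.
\]
The inner integral equals $2$.
\end{proof}

\section{Weighted estimates for the Riesz transforms}\label{sec:proof}

Theorem~\ref{thm:main} is trivial for $k=0$, so let $k\neq0$. Write
\[
R_\nu=\delta_\nu^k\cL_\nu^{-|k|/2},\qquad R=D^k\cH^{-|k|/2},\qquad a=\gamma_{\nu+\sigma(k)},\qquad b=\gamma_\nu.
\]
For $f\in L^2(\Rp)$ and $g\in C_c^\infty(\Rp)$ we have
\begin{equation}\label{eq:rep}
\langle R_\nu f,g\rangle=\frac1{\Gamma(|k|/2)}\int_0^\infty t^{|k|/2}\bigg(\iint\delta_\nu^kp_t^\nu(x,y)f(y)g(x)\,dy\,dx\bigg)\frac{dt}t.
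\end{equation}
Indeed, the integral $\Gamma(|k|/2)\,\cL_\nu^{-|k|/2}f=\int_0^\infty t^{|k|/2}e^{-t\cL_\nu}f\,\frac{dt}t$ converges absolutely in $L^2$, because the spectrum is bounded away from zero. Pair it with $(\delta_\nu^k)^*g\in C_c^\infty(\Rp)$, where the star denotes the formal adjoint, and integrate by parts in $x$ for each fixed $t$. The double integrals involved converge absolutely by Lemma~\ref{lem:hermite} and Proposition~\ref{prop:nD}, since $b<1/2$. In the same way, \eqref{eq:rep} holds for $R$, with the kernel $D^kh_t$, for $f\in L^2(\R^n)$ and $g\in C_c^\infty(\R^n)$.

\begin{lem}[see \cite{ST}]\label{lem:R}
If $1<p<\infty$ and $w\in A_p(\R^n)$, then $\|Rf\|_{L^p_w}\lesssim\|f\|_{L^p_w}$ for $f\in L^2\cap L^p_w$.
\end{lem}

\begin{proof}
The Hermite functions $\Phi_m$, $m\in\N^n$, form an orthonormal basis of $L^2(\R^n)$. They satisfy $\cH\Phi_m=(2|m|+n)\Phi_m$ and $(\partial_{x_j}+x_j)\Phi_m=\sqrt{2m_j}\,\Phi_{m-e_j}$, where $e_j$ is the $j$-th unit vector \cite[Chapter 1]{Th}. So $R\Phi_m=c_m\Phi_{m-k}$ with $0\le c_m\le1$ if $m-k\in\N^n$, and $R\Phi_m=0$ otherwise. Thus $R$ is a contraction on $L^2$.

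By \eqref{eq:rep} for $R$, its kernel off the diagonal is
\[
K(x,y)=\frac1{\Gamma(|k|/2)}\int_0^\infty t^{|k|/2}D^kh_t(x,y)\,\frac{dt}t.
\]
Lemma~\ref{lem:hermite}, applied in each coordinate, gives for $\ell=0,1$
\[
|\nabla_{x,y}^\ell K(x,y)|\lesssim\int_0^\infty t^{-\ell/2}G_t(x-y)\,\frac{dt}t\lesssim|x-y|^{-n-\ell}.
\]
Hence Lemma~\ref{lem:classical}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Subtract the formulas \eqref{eq:rep} for $R_\nu$ and $R$. By Proposition~\ref{prop:nD},
\[
|\langle R_\nu f-Rf,g\rangle|\lesssim\int_{\Rp}\int_{\Rp}S_{a,b}(x,y)\,|f(y)|\,|g(x)|\,dy\,dx.
\]
Now apply Proposition~\ref{prop:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in L^2(\Rp)\cap L^p_w(\Rp)$, $g\in C_c^\infty(\Rp)$ and $W=w^{1-p'}$. Choose $s_1,s_2$ as in Lemma~\ref{lem:weights}. Since $w\in A_{p(1-b)}\subset A_p$, Theorem~\ref{thm:comparison} and Lemmas~\ref{lem:weights} and~\ref{lem:R} give
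\[
|\langle R_\nu f,g\rangle|\lesssim|\langle Rf,g\rangle|+\int_{\Rp}\cM_{s_1}f\;\cM_{s_2}g\,dx\lesssim\|f\|_{L^p_w}\|g\|_{L^{p'}_W}.
\]
The space $C_c^\infty(\Rp)$ is dense in $L^{p'}_W(\Rp)$, whose dual under the unweighted pairing is $L^p_w(\Rp)$. Therefore the distribution $R_\nu f$ is a function in $L^p_w(\Rp)$, and $\|R_\nu f\|_{L^p_w}\lesssim\|f\|_{L^p_w}$. As such $f$ are dense in $L^p_w(\Rp)$, the theorem follows.
\end{proof}

\end{document}
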